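\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Simultaneous Poisson splitting by factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the points of a homogeneous Poisson process on $\R^d$ can be labelled by numbers in $[0,1]$, deterministically and isometry-equivariantly, so that for \emph{every} Borel set $I$ the points with labels in $I$ form a Poisson process. Holroyd, Lyons and Soo obtained this for one prescribed set and its complement. In addition, intervals of labels give finitary maps, and disjoint sets of labels give independent processes whenever they leave an interval of a prescribed length uncovered. We prove that no such labelling gives independence for all small sets, or has bounded coding radius. The construction also works on every nondiscrete, noncompact, locally compact second countable group and on every connected noncompact homogeneous Riemannian manifold.
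\end{abstract}
\maketitle

\section{Introduction}

Write $\M$ for the space of locally finite subsets of $\R^d$, with its usual $\sigma$-field. A \emph{labelling} is a measurable function that assigns a number $u(x,\omega)\in[0,1]$ to each $\omega\in\M$ and $x\in\omega$. It is \emph{isometry-equivariant} if $u(\theta x,\theta\omega)=u(x,\omega)$ for all $x\in\omega\in\M$ and all isometries $\theta$. For a Borel set $I\subset[0,1]$, with Lebesgue measure $|I|$, put
\[
\omega_I:=\{x\in\omega: u(x,\omega)\in I\}.
\]
Let $X$ be a Poisson process, and let $B(x,r)$ denote an open ball. The \emph{coding radius} of a map $\phi:\M\to\M$ is the least integer $R=R(X)\le\infty$ such that $\phi(\omega)$ and $\phi(X)$ agree on $B(0,1)$ whenever $\omega$ and $X$ agree on $B(0,R)$. As in \cite{HLS}, we call $\phi$ \emph{strongly finitary} if $R<\infty$ almost surely.

Holroyd, Lyons and Soo \cite{HLS} proved that $X$ can be split into two Poisson processes of prescribed intensities by a deterministic, isometry-equivariant, strongly finitary map. We prove that a single labelling performs all splittings at once.

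\begin{theorem}\label{main}
For all $d\ge1$, $\lambda>0$ and $\varepsilon>0$ there is an isometry-equivariant labelling with the following properties, where $X$ is a Poisson process of intensity $\lambda$ on $\R^d$.
\begin{enumerate}[\upshape(a)]
\item For every Borel set $I\subset[0,1]$, the set $X_I$ is a Poisson process of intensity $\lambda|I|$.
\item If $I_1,\dots,I_n$ are disjoint Borel sets, and some subinterval of $[0,1]$ of length $\varepsilon$ meets none of them, then $X_{I_1},\dots,X_{I_n}$ are independent.
\item If $I$ is an interval, or any Borel set with null boundary, then $\omega\mapsto\omega_I$ is strongly finitary.
\end{enumerate}
\end{theorem}

The theorem of \cite{HLS} follows by applying (a) and (c) to one interval and its complement. Letting the interval vary gives an increasing family $(X_{[0,t]})_{0\le t\le1}$ of Poisson factors of all lower intensities, in which every union of increments is again Poisson. Iterating \cite{HLS} produces many Poisson parts, but it does not control arbitrary unions of them, and it gives no independence.

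By (b), the parts of a finite splitting can be made independent as soon as any one of them is left out. They cannot all be independent \cite[Proposition 10]{HLS}. For this consequence alone we also have a strong bound on the coding radius.

\begin{theorem}\label{finite}
Let $n\ge2$, and let $\lambda_1,\dots,\lambda_n>0$ have sum $\lambda$. A Poisson process of intensity $\lambda$ on $\R^d$ can be partitioned, deterministically and isometry-equivariantly, into Poisson processes of intensities $\lambda_1,\dots,\lambda_n$, any $n-1$ of which are independent. The coding radius of each part satisfies $\PP(R>r)\le Ce^{-cr^d}$ for some $C,c>0$.
\end{theorem}

The next result shows that the restrictions in Theorem \ref{main} are needed. In (b), one cannot allow intervals of every length, or replace the uncovered interval by a set of measure $\varepsilon$. In (c), one cannot ask for the exact labels, or for a bounded radius.

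\begin{theorem}\label{limits}
Every translation-equivariant labelling that satisfies {\upshape(a)} has the following properties.
\begin{enumerate}[\upshape(i)]
\item There are disjoint finite unions of intervals $I,I'$, of arbitrarily small total length, such that $X_I$ and $X_{I'}$ are dependent.
\item For every bounded Borel set $D$ and measurable function $F$, almost surely $u(x,X)\ne F(x,X\cap D)$ for all $x\in X\cap D$.
\item If $0<|I|<1$, then the coding radius of $\omega\mapsto\omega_I$ satisfies $\PP(R>r)\ge e^{-Cr^d}$ for some $C$ and all large $r$.
\end{enumerate}
\end{theorem}

Our construction uses very little geometry. In particular, it needs neither amenability nor unimodularity.

\begin{theorem}\label{general}
Theorem \ref{main} remains true if $\R^d$ and its isometries are replaced by
\begin{enumerate}[\upshape(i)]
\item a nondiscrete, noncompact, locally compact second countable group, with left Haar measure and left translations; or
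\item a connected noncompact homogeneous Riemannian manifold, with its volume measure and its full isometry group.
\end{enumerate}
\end{theorem}

Noncompactness is necessary. Indeed, by a theorem of Angel, Holroyd and Soo \cite[Theorem 1]{AHS}, a Poisson process in finite volume cannot be deterministically thinned to an intensity very close to its own.

Equivariant thinning began with Ball \cite{Ball}, who treated translations of the line. Wilkens \cite{W} extended the two-part splitting of \cite{HLS} to a somewhat smaller class of groups than that in Theorem \ref{general}(i). That paper and the work of Soo and Wilkens \cite{SW} also construct finitary isomorphisms between Poisson processes. In the negative direction, Gurel-Gurevich and Peled \cite{GP} showed that a Poisson process on $\R^d$ cannot be equivariantly thickened. Evans \cite{Ev} and Meyerovitch \cite{Me} found measure-preserving actions that admit no equivariant thinning; see also \cite{JRR}.

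\section{Some remarks about the proofs}\label{remarks}

A sum of independent uniform elements of a finite group is independent of every proper subset of its terms. This fact underlies the splitting in \cite{HLS}, and also the one-point deletion of \cite[Section 3]{AHS}, where the argument is credited to M.~Brand. The following variant of the latter explains why all Borel sets can be handled together.

\begin{example}
Take $n$ independent uniform points of $[0,1]^2$, sorted by first coordinate, and an independent set of $n$ uniform labels. From the second coordinate $y_i$ of each point extract the digit $\lfloor n!\,y_i\rfloor$. Read the sum of the digits modulo $n!$ as a permutation, and use it to match the sorted labels to the points. For every $I$, the set of points with labels in $I$ has the same law as if the matching had been random. Indeed, if all labels lie in $I$, the matching is irrelevant. Otherwise some point is omitted, and integrating over its digit makes the matching uniform.
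\end{example}

The example leaves the \emph{set} of labels random. To let the points influence this set as well, we use extra points, called helpers, which may be present or absent. The bias that we introduce in a configuration is cancelled by the configurations that have one more helper.

\subsection*{Words}
Write $[n]=\{1,\dots,n\}$, and let $\alpha$ be the uniform law on $[n]$. The letter $c\in[n]$ stands for an independent uniform label in $[(c-1)/n,c/n)$, so a law on words in $[n]^b$ describes random labels for $b$ points. The \emph{content} of a word is its multiset of letters. Two contents are \emph{adjacent} if they differ by the replacement of one letter. A law on words is \emph{connected} if the contents of the words in its support form a connected graph.

Point masses and fully supported laws are connected, and so are products of connected laws. A connected law stays connected when it is rewritten over $[2n]$ by halving each interval. To see this, note that the refinements of one content are connected to each other, and that adjacent contents have adjacent refinements.

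Let $\pi$ be a law on $[n]^b$. For $T\subset[N]$ put $P_T:=([N]\times[b])\cup T$. We call the elements of $[N]\times[b]$ \emph{main} indices, the set $\{i\}\times[b]$ \emph{row} $i$, and the elements of $T$ \emph{helper} indices. Let $\nu_T:=\pi^N\otimes\alpha^T$, a law on $[n]^{P_T}$.

\begin{proposition}[Fixing labels]\label{fix}
Let $w>0$ and let $\pi$ be connected. For all large $N$ there are a finite set $\Xi=\Xi(N)$ and connected laws $\nu_{T,\xi}$ on $[n]^{P_T}$, for $T\subset[N]$ and $\xi\in\Xi^{P_T}$, such that:
\begin{enumerate}[\upshape(a)]
\item The support of $\nu_{T,\xi}$ is contained in that of $\nu_T$.
\item For each main index $z$, the average of $\nu_{T,\xi}$ over $\xi_z$ is $\nu_T$.
\end{enumerate}
Further, let $T$ contain each $i\in[N]$ independently with probability $w/(1+w)$, and let the digits $\xi_z$, $z\in P_{[N]}$, be independent, uniform in $\Xi$, and independent of $T$. Then:
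\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{2}
\item For all $V\subset P_{[N]}$ and $p:[n]\to\R$,
\[
\E\Big[\ind_{[V\subset P_T]}\int\prod_{z\in V}p(c_z)\,(\nu_{T,\xi}-\nu_T)(dc)\;\Big|\;(\xi_z)_{z\in V}\Big]=0 .
\]
\item For each $i$, conditionally on the digits of row $i$, with probability at least $1/(10(1+w))$ the marginal of $\nu_{T,\xi}$ on row $i$ is a point mass.
\end{enumerate}
\end{proposition}

\subsection*{Outline of the proofs}
We start from independent uniform labels and remove their randomness in stages, each of bounded range. The laws in Theorem \ref{main}(a) and (b) are exactly right at every stage. The first stage creates \emph{seeds}: points whose labels are certain to lie in specified short intervals. Each later stage gathers most points into large finite teams, reads digits from their positions, and applies Proposition \ref{fix}. Part (c) of the proposition preserves the law of each $X_I$. Part (b) preserves the independence, because one of the seeds in each team is always omitted. By (a) and (d), the set of possible labels of each point shrinks to a singleton.

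\subsection*{Organization of the paper}
Section \ref{s:limits} proves Theorem \ref{limits} and is not used later. Section \ref{s:fix} proves Proposition \ref{fix}, and Section \ref{s:nests} supplies the geometry. The first stage and Theorem \ref{finite} are in Section \ref{s:seeds}, and the later stages are in Section \ref{s:refine}. We deduce Theorems \ref{main} and \ref{general} in Section \ref{s:main}, and close with open problems.

\section{Proof of Theorem \ref{limits}}\label{s:limits}

Fix a labelling as in the theorem. Write $|\cdot|$ for Lebesgue measure in any dimension, and $X(D)$ for the number of points in $D$.

\begin{lemma}\label{moments}
Almost surely all labels are distinct. If $C\subset(\R^d)^n$ is a bounded symmetric Borel set and $E\subset[0,1]^n$ is Borel, then
\[
\E\sum_{x_1,\dots,x_n\in X\ \mathrm{distinct}}\ind_C(x_1,\dots,x_n)\,\ind_E\big(u(x_1,X),\dots,u(x_n,X)\big)=\lambda^n|C||E|.
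\]
\end{lemma}

\begin{proof}
For $E=I^n$ this is the factorial moment formula for $X_I$. Taking $n=2$ and summing over a fine partition of $[0,1]$ shows that the labels are distinct. As functions of $E$, both sides are therefore symmetric measures that give no mass to the diagonals. By inclusion--exclusion over the unions of disjoint sets $I_1,\dots,I_n$, they agree on $I_1\times\dots\times I_n$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
(i) Suppose that independence holds whenever the total length is at most $1/M$, where $M$ is an integer. Cut $[0,1]$ into $2n$ equal intervals, cut each of these into $M$ equal pieces, and choose one piece from each interval independently and uniformly. Let $I$ and $I'$ be the unions of the chosen pieces in $[0,\frac12)$ and in $[\frac12,1]$. For bounded $f,f'$ of bounded support,
\[
\E\prod_{x\in X_I}(1+Mf(x))\prod_{x\in X_{I'}}(1+Mf'(x))=\exp\Big(\frac\lambda2\int(f+f')\Big).
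\]
Average over the choices and let $n\to\infty$. The finitely many relevant labels eventually lie in different intervals, so by dominated convergence the left side tends to
\[
\E\prod_{x\in X_{[0,1/2)}}(1+f(x))\prod_{x\in X_{[1/2,1]}}(1+f'(x)).
\]
Thus these two halves of $X$ are independent Poisson processes. Given $X$, they are then chosen by fair coin tosses, which contradicts their being functions of $X$.

(ii) For each $n$-point subset of $X\cap D$, consider the pair formed by that set and its set of labels. By Lemma \ref{moments}, the mean measure of these pairs is a product whose second factor is Lebesgue. Hence almost surely no finite $A\subset X\cap D$ has a label in $\{F(x,A):x\in A\}$. Take $A=X\cap D$.

(iii) Let $p=|I|$, and let $A(D)$ be the event that all points of $X\cap D$ have labels in $I$. Expanding $\prod_{x\in X\cap D}\big(1+(z\ind_I(u(x,X))-1)\big)$ and using Lemma \ref{moments} gives
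\begin{equation}\label{gf}
\E\big[z^{X(D)}\ind_{A(D)}\big]=e^{\lambda|D|(pz-1)},\qquad z>0 .
\end{equation}
On $A(D)$ we have $X\cap D=X_I\cap D$. Comparing the densities of these two Poisson processes, as in \cite[Section 2]{AHS}, we get
\begin{equation}\label{dens}
\PP(A(D)\mid X\cap D)\le p^{X(D)}e^{(1-p)\lambda|D|}.
\end{equation}

Take $D=B(0,(M+1)r)$ and $D'=B(0,Mr)$, and put $v=\lambda|D|$ and $\kappa=|D'|/|D|$. Cover $D'$ by $O(r^d)$ unit balls centred in $D'$. Let $E$ be the event that the coding radius at each of their centres is at most $r$. Then $\PP(E^c)\le O(r^d)\PP(R>r)$, and $A(D')\cap E$ is determined by $X\cap D$. With $z=2/p$, equations \eqref{gf} and \eqref{dens} and the Cauchy--Schwarz inequality give
\begin{equation}\label{two}
e^v\le e^{(1-p)v}\,\E\big[2^{X(D)}\ind_{A(D')}\big]+e^{v(z^2-1)/2}\,\PP(E^c)^{1/2}.
\end{equation}
Apply H\"older's inequality with conjugate exponents $a,a'$ to $2^{X(D')}\ind_{A(D')}$ and $2^{X(D\setminus D')}$. By \eqref{gf}, the first term on the right of \eqref{two} is at most $e^{\zeta v}$, where
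\[
\zeta=1-p+\kappa\,\frac{p2^a-1}{a}+(1-\kappa)\,\frac{2^{a'}-1}{a'} .
\]
As $M\to\infty$ and then $a\downarrow1$, we have $\zeta\to p<1$. Fix $a$ and $M$ with $\zeta<1$. For large $r$ the second term in \eqref{two} is then at least $e^v/2$, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{fix}}\label{s:fix}

Let $\Sigma$ be the support of $\pi$. The first lemma says that one extra letter suffices to bias a word slightly without changing the total content.

\begin{lemma}[Exchange]\label{exchange}
There are a constant $C$ and a linear map $\psi\mapsto\beta_\psi$, from functions on $\Sigma$ of $\pi$-mean zero to signed measures on $\Sigma\times[n]$, such that $\beta_\psi$ has first marginal $\psi\pi$, gives total mass zero to the words of each content, and satisfies $|\beta_\psi|\le C\|\psi\|_\infty\,\pi\otimes\alpha$.
\end{lemma}

\begin{proof}
Consider the first-marginal map on the space of signed measures that give mass zero to each content. If $\sigma,\sigma'\in\Sigma$ have equal or adjacent contents, then $(\sigma,c)$ and $(\sigma',c')$ have the same content for some letters $c,c'$. So $\delta_\sigma-\delta_{\sigma'}$ is in the image. Since $\pi$ is connected, the image contains every signed measure of total mass zero. Take a linear right inverse. The bound holds because the spaces are finite-dimensional.
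\end{proof}

For a function $\varphi$ on $\Sigma^N$, let $E_i\varphi$ be its integral over coordinate $i$ with respect to $\pi$. The next argument is familiar from the generator approach to Stein's method \cite{Ba}.

\begin{lemma}\label{poisson}
There is a sequence $\eta_N\to0$ such that for every symmetric $g:\Sigma^N\to[-1,1]$ of $\pi^N$-mean zero, some symmetric $\varphi$ satisfies
\[
\sum_{i=1}^N(\varphi-E_i\varphi)=g,\qquad \max_i\|\varphi-E_i\varphi\|_\infty\le\eta_N .
\]
\end{lemma}

\begin{proof}
Let $Q_t$ resample each coordinate from $\pi$ independently with probability $1-e^{-t}$. This semigroup has generator $\sum_i(E_i-1)$, so $\varphi=\int_0^\infty Q_tg\,dt$ solves the equation.

Let $s,s'$ differ only in coordinate $i$, and resample the same set of coordinates in both. If $i$ is in this set, the results have the same law. Otherwise, if the set has size $l$, the vectors that count the occurrences of each element of $\Sigma$ are a common constant vector plus $Z_l+\delta_{s_i}$ and $Z_l+\delta_{s'_i}$, where $Z_l$ is multinomial with parameters $l$ and $\pi$. The law of $Z_l+\delta_\sigma$ has density $Z_{l+1}(\sigma)/((l+1)\pi(\sigma))$ with respect to that of $Z_{l+1}$, and this density tends to $1$ in $L^1$ as $l\to\infty$. Hence $|Q_tg(s)-Q_tg(s')|$ is at most $2e^{-t}$, and for each $t>0$ it tends to $0$ as $N\to\infty$, uniformly in $g,s,s'$. Dominated convergence completes the proof.
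\end{proof}

\begin{proof}[Proof of Proposition \ref{fix}]
Call $s\in\Sigma^N$ \emph{regular} if each $\sigma\in\Sigma$ occurs in it at least $m_\sigma:=\lfloor\pi(\sigma)N/2\rfloor$ times. Take $N$ so large that $\pi^N(\text{regular})>1/2$ and $\sum_\sigma m_\sigma\ge2N/5$. Put
\[
g:=\ind_{\text{regular}}/\pi^N(\text{regular})-1,
\]
so that $-1\le g<1$, and let $\varphi$ be given by Lemma \ref{poisson}.

Let $\Gamma$ be the cyclic group of order $2\cdot N!$, and fix a bijection $h\mapsto(\sg(h),\tau(h))$ from $\Gamma$ to pairs consisting of a sign and a permutation of $[N]$. We define laws $\mu_h$ on $\Sigma^N$. If $\sg(h)=-1$, let $\mu_h=(1-g)\pi^N$. If $\sg(h)=1$, sample from $\pi^N$ conditioned on regularity, rearrange the sample to begin with a fixed list that contains each $\sigma$ exactly $m_\sigma$ times, and then permute the coordinates by $\tau(h)$. The average of the latter laws is $(1+g)\pi^N$. Thus the average of all the $\mu_h$ is $\pi^N$, and for symmetric $F$,
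\begin{equation}\label{bias}
\int F\,d(\mu_h-\pi^N)=\sg(h)\int gF\,d\pi^N .
\end{equation}

\emph{The construction.} Let $\Xi$ be the set of functions from subsets of $[N]$ to $\Gamma$. For $U\subset[N]$ put
\[
H_U:=\sum_{z\in P_U}\xi_z(U),\qquad v(U):=N-\#U,
\]
and call $U$ \emph{sparse} if $v(U)\ge N/(2(1+w))$. We define $\nu_{T,\xi}$ as the law of the outcome of the following procedure.

Sample the rows $s=(s_1,\dots,s_N)$ from $\mu_{H_T}$ if $T$ is sparse, and from $\pi^N$ otherwise. Sample the helper letters $c_i$, $i\in T$, independently from $\alpha$. Then go through the elements $i\in T$ in increasing order. If $U=T\setminus\{i\}$ is not sparse, do nothing. If it is sparse, perform \emph{step $i$}: holding the other rows at their current values, regard
\begin{equation}\label{psi}
\psi:=-\sg(H_U)\,\frac{N}{w\,v(U)}\,(\varphi-E_i\varphi)
\end{equation}
as a function of $s_i$, and resample $(s_i,c_i)$ from $\pi\otimes\alpha+\beta_\psi$, conditioned to keep its present content. Since $\|\psi\|_\infty\le2\eta_N(1+w)/w$, this measure is nonnegative for large $N$.

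Step $i$ preserves content, and it carries the law $\pi\otimes\alpha$ of $(s_i,c_i)$ to $\pi\otimes\alpha+\beta_\psi$. By linearity, step $i$ with an independent uniform sign preserves $\nu_T$. Consequently:
\begin{itemize}
\item[$(*)$] If $H_T$ and $H_{T\setminus\{i\}}$, $i\in T$, are independent and uniform, then the outcome has law $\nu_T$.
\end{itemize}

\emph{Connectedness, (a), (b) and (d).} The possible contents of the outcome are those of the initial sample. They are obtained by combining a fixed, possibly empty, list of words with a given number of arbitrary words from $\Sigma$ and of arbitrary letters. So $\nu_{T,\xi}$ is connected. Rows never leave $\Sigma$, which gives (a). A main digit enters every $H_U$, through a different coordinate for each $U$, so $(*)$ gives (b).

For large $N$, with probability at least $1/(2(1+w))$ the set $T$ is sparse and omits $i$. No step then changes row $i$. Given $T$ and the digits of row $i$, the sum $H_T$ is uniform, so $\mu_{H_T}$ fixes row $i$ with probability at least $\frac12\cdot\frac25$. This proves (d).

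\emph{Property (c).} Condition on the digits in $V$, and consider the contribution of each $T$ with $V\subset P_T$. If $P_T\setminus V$ contains a main index or two helper indices, then each sum in $(*)$ has a term indexed outside $V$, and the contribution is zero. We may therefore assume that $V=P_U$ for some $U$, and consider only $T=U$ and $T=U\cup\{i\}$ with $i\notin U$. If $U$ is not sparse, then $\nu_{T,\xi}=\nu_T$ for all these $T$, because sparseness depends only on size and passes to subsets. So let $U$ be sparse. Let $F(s)$ be the product of $p$ over all the letters of $s$, and set
\[
\Delta:=\sg(H_U)\Big(\int p\,d\alpha\Big)^{\#U}\int gF\,d\pi^N .
\]

If $T=U$, then no step changes the product over $V$. By \eqref{bias}, the integral in (c) equals $\Delta$.

If $T=U\cup\{i\}$, then all the sums in $(*)$ except $H_U$ are independent and uniform. The law just before step $i$ is thus $\nu_T$. Just after it, the letters in $V$ have law $(1+\psi)\pi^N\otimes\alpha^U$, and later steps do not change their content. By symmetry,
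\[
\int(\varphi-E_i\varphi)F\,d\pi^N=\frac1N\int gF\,d\pi^N .
\]
So by \eqref{psi} the integral in (c) has conditional mean $-\Delta/(w\,v(U))$.

There are $v(U)$ choices of $i$, and $\PP(T=U\cup\{i\})=w\,\PP(T=U)$ for each. Hence the contributions cancel.
\end{proof}

\section{Nests and rules}\label{s:nests}

From now on $S$ is one of the spaces in Theorem \ref{general}; note that $\R^d$ is among them. Let $G$ be its group of symmetries, $o\in S$ a base point, and $\M$ the space of locally finite subsets of $S$. We absorb $\lambda$ into the invariant measure, which we call $m$. It is infinite, nonatomic and fully supported. Let $\rho$ be a compatible $G$-invariant metric whose closed balls are compact. For groups, such a metric exists by \cite{St}. Only countably many radii give spheres of positive measure.

\begin{lemma}[Frames]\label{frames}
For some $q\ge2$ there are a nonempty $G$-invariant open family $\OO$ of $q$-point subsets of $S$, with null boundary and bounded diameters, and a continuous map $\gamma:\OO\to G$, such that $\gamma(\theta A)=\theta\gamma(A)$ and $\gamma(A)o\in A$ for all $A\in\OO$ and $\theta\in G$.
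\end{lemma}

\begin{proof}
For a group, let $o$ be the identity, and let $\OO$ consist of the triples $\{x,y,z\}$ with $\rho(x,y)<s$ and $\rho(x,z),\rho(y,z)\in(2s,s')$. Here $s$ is small, $s'$ is large, and spheres of radii $s,2s,s'$ are null. Put $\gamma(\{x,y,z\})=z$.

For a manifold of dimension $d$, the isometry group is a Lie group \cite{MS}, and it acts smoothly and properly. Take $q=d+2$. Let $\mathcal U$ consist of the sets whose diameter is less than both $1$ and the injectivity radius, whose pairwise distances are distinct, and in which the directions from some point to the others span the tangent space. An isometry that preserves such a set fixes each of its points, and so is the identity. Thus $G$ acts freely and properly on the manifold $\mathcal U$. By the quotient manifold theorem \cite[Theorem 21.10]{Lee}, $\mathcal U/G$ is a manifold and the projection is a submersion. Take a smooth local section $\sigma$. Using a local section of $G\to S$, we may arrange that its values contain $o$. Let $\OO$ be the preimage of a small coordinate ball, and put $\gamma(\theta\sigma(y))=\theta$.
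\end{proof}

Rescale $\rho$ so that the members of $\OO$ have diameter less than $1$ and all spheres of integer radius are null. A \emph{continuity set} is a Borel subset of $S$ with null boundary.

\begin{lemma}\label{cont}
The space $S$ has locally finite partitions into continuity sets of arbitrarily small diameter. A bounded continuity set $Q$ has continuity subsets of every measure in $[0,m(Q)]$. There is a Borel injection $\iota:S\to[0,1]$ that is continuous almost everywhere.
\end{lemma}

\begin{proof}
Continuity sets form an algebra that contains arbitrarily small balls about every point, and this gives the first claim. For the second, take successively finer finite partitions of $Q$. Since $m$ is nonatomic, there are unions of pieces $Q_l^-\subset Q_l^+$, respectively increasing and decreasing in $l$, whose measures tend to the required value. Then $\bigcup_lQ_l^-$ has that measure, and its boundary lies in the closure of $Q_l^+$ minus the interior of $Q_l^-$, for every $l$. Finally, take $\iota=\sum_{l\ge1}3^{-l}\ind_{Q_l}$, where $(Q_l)$ is a base of open continuity sets.
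\end{proof}

\subsection*{Nests}
Fix an integer $k\ge\max(2,2/\varepsilon)$, and put
\[
w:=2k^2,\qquad J_j:=[(j-1)/k,\,j/k)\quad(j\in[k]).
\]
Choose bounded continuity sets $B_*$ and $B_{j,i}$, for $j\in[k]$ and $0\le i\le k+1$, each of measure $w$, at distance more than $3$ from $o$ and from one another. Choose an integer $L$ such that they all lie in $B(o,L-3)$.

Join two points of $\omega\in\M$ if their distance is at most $1$. A \emph{marker} is a component $A$ of this graph that belongs to $\OO$. Its \emph{frame} is $\gamma(A)$, its \emph{centre} is $a=\gamma(A)o$, and its \emph{sites} are the sets $\gamma(A)B_*$ and $\gamma(A)B_{j,i}$. We call $A$ a \emph{nest} if no other marker has its centre within distance $2L$ of $a$, and $\omega\cap B(a,L)$ consists of $A$ and at most one point in each site. These are the \emph{points of the nest}. A point in $\gamma(A)B_*$ is its \emph{helper}.

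Suppose that we change the contents of the sites of nests, leaving at most one point in each. Such points are isolated in the graph, so the markers do not change. If a marker has no other centre within $2L$ of its own, then its ball $B(a,L)$ meets no site of another nest. Hence the nests do not change either.

Nests thus play the role of the selection rules of \cite{HLS}, and the next lemma corresponds to \cite[Proposition 16]{HLS}. Let $X^\circ$ be $X$ with the sites of all nests emptied.

\begin{lemma}\label{sites}
Given $X^\circ$, the contents of the sites of the nests are independent. Each site is empty with probability $1/(1+w)$, and otherwise holds a uniform point.
\end{lemma}

\begin{proof}
It suffices to treat the nests centred in a bounded set. Condition on $X$ outside a much larger ball. The law of $X$ in that ball is proportional to $\Lambda=\sum_lm^{\otimes l}/l!$, viewed as a measure on finite subsets, and for $f\ge0$,
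\begin{equation}\label{mecke}
\int\sum_{\zeta\subset\omega}f(\zeta,\omega\setminus\zeta)\,\Lambda(d\omega)=\iint f(\zeta,\omega')\,\Lambda(d\zeta)\,\Lambda(d\omega').
\end{equation}
Restrict $f$ to the pairs for which these nests have empty sites in $\omega'$, and $\zeta$ consists of at most one point from each of those sites. Each $\omega$ has exactly one such decomposition. So, given $\omega'$, the law of $\zeta$ is the normalized restriction of $\Lambda$, which is the stated product law.
\end{proof}

\subsection*{Rules}
A \emph{rule} assigns to every $\omega\in\M$, measurably and equivariantly, a set of finite tuples of points of $\omega$, each with a mark from a fixed finite set. We require two properties.
\begin{enumerate}[(R1)]
\item There is a \emph{range} $r$ such that every tuple has diameter less than $r$, and the marked tuples containing $x$ are determined by $x$ and $\omega\cap B(x,r)$.
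\item Almost surely, for each $x\in X$ there is $s\in(0,1]$ such that every injection $h:X\to S$ that moves all points by less than $s$ carries the marked tuples of $X$ containing $x$ onto those of $h(X)$ containing $h(x)$.
\end{enumerate}
A procedure of bounded range satisfies (R2) if it examines the points only through other rules and through locally finitely many tests whose outcomes are almost surely unaffected by small movements. Tests of this kind include comparing a distance with an integer, and deciding membership of $\OO$. They also include deciding whether $\gamma(A)^{-1}y$ lies in a given continuity set, and comparing different quantities $\iota(\gamma(A)^{-1}y)$ with each other or with rationals. Here $A$ is a marker, and $y\notin A$. Indeed, $\gamma(A)^{-1}y$ almost surely avoids any given null set. We only compare such quantities for one marker, or for points lying in the sites of their respective nests, so ties have probability zero.

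\subsection*{Schemes}
A \emph{scheme} over $[n]$ is a rule whose tuples, called \emph{blocks}, partition $\omega$ for every $\omega$, and in which each block of length $b$ is marked by a connected law on $[n]^b$. A scheme labels $X$ at random: given $X$, the blocks are labelled independently according to their laws. We call the scheme \emph{faithful} if these random labels satisfy the following.
\begin{enumerate}[(F1)]
\item For every Borel set $I$, the points with labels in $I$ form a Poisson process with mean measure $|I|m$.
\item For every $j\in[k]$, the points with labels outside $J_j$, together with their labels, have the same law as they would under independent uniform labels.
\end{enumerate}

\section{Seeds, and the proof of Theorem \ref{finite}}\label{s:seeds}

We define a scheme $\Phi_0$ over $[k]$. Like the coupling in \cite[Lemma 12]{HLS}, it perturbs the independent labelling by a signed measure that the relevant marginals cannot detect.

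Divide each $B_{j,0}$ into $k$ continuity sets of equal measure, its \emph{parts}. Consider a nest with frame $\gamma$, and an index $j$ such that $\gamma B_{j,0}$ holds a point $x_0$. Let $\xi\in[k]$ be the number of the part that contains $\gamma^{-1}x_0$. Let $T\subset[k+1]$ be the set of $i$ such that $\gamma B_{j,i}$ holds a point $x_i$. Write $e_i(c)=k\ind_{[c=i]}$. We make $(x_i)_{i\in\{0\}\cup T}$ a block. Its letters $c_i$ have the following density with respect to the uniform law:
\begin{equation}\label{seed}
1+\chi\prod_{i\in T\cap[k]}\Big(-\frac{e_i(c_i)}{w}\Big),\qquad
\chi:=\begin{cases}e_\xi(c_0)-1,&k+1\notin T,\\ \big(e_\xi(c_{k+1})-e_\xi(c_0)\big)/w,&k+1\in T.\end{cases}
\end{equation}
The second term has mean zero. If $T\ne\varnothing$, its absolute value is at most $k^2/w=1/2$, so the law has full support. If $T=\varnothing$, the law is the point mass at $\xi$. In both cases it is connected. Every remaining point forms a block by itself, with the uniform law.

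\begin{lemma}\label{initial}
The scheme $\Phi_0$ is faithful.
\end{lemma}

\begin{proof}
Condition on $X^\circ$ and on which of the sites $\gamma B_{j,0}$ are occupied. By Lemma \ref{sites}, the blocks above are independent, and in each of them $T$ has probability proportional to $w^{\#T}$. We show that the second term of \eqref{seed} contributes nothing to the laws in (F1) and (F2).

For (F2) with the interval $J_i$, pair each $T\not\ni i$ with $T\cup\{i\}$. The term for $T\cup\{i\}$ vanishes unless $c_i=i$, in which case $x_i$ is not observed. Averaging over $c_i$ gives $-1/w$ times the term for $T$. Since $T\cup\{i\}$ is $w$ times as likely as $T$, the two cancel.

For (F1), put $p(c)=k|I\cap J_c|$ and $\bar p=|I|$. For bounded $f$, the generating functional of the points with labels in $I$ is $\E\prod_i(1+f(x_i)p(c_i))$. The contribution of the second term, summed over $T$, is a product with one factor for each site $i\in[k]$ and one for the sites $0$ and $k+1$ together. Let $f_0$ and $f_1$ be the values of $f$ at independent uniform points of these last two sites. Their factor is proportional to
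\[
\E\big[f_0(p(\xi)-\bar p)+(1+f_0\bar p)(1+f_1p(\xi))-(1+f_0p(\xi))(1+f_1\bar p)\big].
\]
This equals $\E[f_1(p(\xi)-\bar p)]$, which is zero because $\xi$ is uniform and independent of $f_1$.
\end{proof}

If $T=\varnothing$ and $\xi=j$, we call $x_0$ the $j$th \emph{seed} of its nest. Its label lies in $J_j$. A nest is \emph{fertile} if it has all $k$ seeds. Its points are then its marker, its seeds and possibly a helper.

\begin{proof}[Proof of Theorem \ref{finite}]
Take $S=\R^d$ and $\varepsilon=\min_i\lambda_i/\lambda$. Using the frame, convert the position of each seed of a fertile nest within its part into a uniform variable on $[0,1)$. Add these $k$ variables modulo $1$, and expand the sum into a sequence of independent uniform variables.

We distribute this randomness as in \cite{HLS}. The seeds of a fertile nest get the ranks $1,\dots,k$ in that nest. Every other block of $\Phi_0$ is assigned to the fertile nest whose centre is nearest to its first point, and the blocks assigned to a nest get the ranks $k+1,k+2,\dots$ in order of this distance. The block of rank $l$ samples its labels from its law, using the $l$th variable of its nest. If a block is involved in a tie, or there is no fertile nest, its labels are $0$; this has probability zero.

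Fix $j$, and condition on everything except the positions, within their parts, of the $j$th seeds of the fertile nests. The ranks are then determined, and by Lemma \ref{sites} the sums are independent and uniform. The $j$th seeds have labels in $J_j$. Hence this deterministic labelling inherits (F2) from $\Phi_0$. Partition $[0,1]$ into intervals of lengths $\lambda_i/\lambda$. Each contains some $J_j$, so any $n-1$ of the corresponding parts of $X$ are independent Poisson processes.

Let $Y$ be the distance from the origin to the nearest centre of a fertile nest. The nests, ranks and labels of the blocks meeting $B(0,1)$ are determined within distance $3Y+C$. Fertile nests occur with positive probability and are recognized at bounded range, so $\PP(Y>r)\le Ce^{-cr^d}$.
\end{proof}

\section{Refining a scheme}\label{s:refine}

Given schemes $\Phi_t$, write $K_t(x,\omega)\subset[0,1]$ for the closed support of the label of $x$ under $\Phi_t$.

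\begin{proposition}\label{schemes}
There are faithful schemes $\Phi_t$ over $[k2^t]$, $t\ge0$, such that $K_t(x,\omega)$ decreases in $t$ for all $x\in\omega\in\M$, and almost surely $\diam K_t(x,X)\to0$ for all $x\in X$.
\end{proposition}

The proof occupies this section. By repeated halving, partition the first part of $B_{1,0}$ into continuity sets of positive measure, numbered $1,2,\dots$. If a fertile nest has frame $\gamma$ and first seed $x$, its \emph{class} is the number of the set that contains $\gamma^{-1}x$, and its \emph{tag} is $\iota(\gamma^{-1}x)$. Almost surely the tags are distinct. Distant regions are independent, so almost surely there are nests of every class.

The helpers of class $t$ will be used at stage $t$. We maintain the following property, which holds for $t=0$.
\begin{itemize}
\item[(I$_t$)] Each point of a nest of class greater than $t$ is a block of $\Phi_t$ by itself, with the same law of its label as in $\Phi_0$. Inserting, deleting or moving the helpers of such nests does not affect the other marked blocks.
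\end{itemize}
Let $t\ge1$, and suppose that $\Phi_{t-1}$ is faithful and satisfies (I$_{t-1}$). Rewrite its laws over $[k2^t]$. Call the points of nests of class at least $t$ \emph{reserved}, and let $\omega^-$ be $\omega$ without its reserved helpers. By the \emph{weight} of a random subset of $X$ we mean its expected number of points in $B(o,1)$.

\subsection*{Clusters and teams}
Fix integers $r_0$ and $M$. Attach each block of unreserved points to the nest of least tag among the nests of class $t$ centred within $r_0$ of its first point, if there is a unique such nest. A nest of class $t$ with at most $M$ attached blocks has a \emph{cluster}. This is the tuple of its $k$ seeds followed by the attached blocks, in increasing order of $\iota(\gamma^{-1}y)$, where $\gamma$ is the frame and $y$ is the first point of the block. By taking $r_0$ and then $M$ large, we make the weight of the unreserved points outside clusters less than $2^{-t}$.

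The law of a cluster is the product of the laws of its blocks. It is connected, and it has finitely many possible values. Choose $N$ so that Proposition \ref{fix} applies to all of them.

We form \emph{teams} of $N$ clusters by the usual greedy procedure. Enumerate all choices of an integer $r_1$ and $N$ disjoint open intervals with rational endpoints, and devote one round to each. In that round, a \emph{candidate} is a list of $N$ clusters, not yet in teams, that have the same law, centres within $r_1$ of one another, and tags in the respective intervals. Every candidate that is disjoint from all other candidates becomes a team.

Almost surely every cluster eventually joins a team. Indeed, any $N$ clusters with the same law that were left forever would be accepted in a round with $r_1$ large and sufficiently short intervals. So a bounded number of clusters are left. The expected number of their centres in a unit ball does not depend on the ball, and there are infinitely many disjoint unit balls, so this number is zero.

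Stop after finitely many rounds, when the unreserved points outside teams have weight less than $2\cdot2^{-t}$. The points in the clusters of a team are its \emph{main points}. By (I$_{t-1}$), the teams of $\omega$ and of $\omega^-$ are the same.

Let $D$ be the rule that records the blocks of $\Phi_{t-1}$, the markers of nests of class $t$, the markers of nests of higher class, and the teams with their laws and the centres of their nests. Let $r$ be its range.

\subsection*{Boxes and digits}
We need a digit from every main point, although the positions of these points have already been used to define $D$. We therefore read the digits at a scale too fine for $D$ to notice.

Let $\delta\in(0,1/4)$, to be chosen below. Take a locally finite partition of $S$ into continuity sets $Q$ of diameter less than $\delta$, and a point $o_Q$ in each. Divide each $Q$, and also $B_*$, into continuity sets of equal measure indexed by $\Xi$.

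Let $z$ be a main point of a team whose first nest has frame $\gamma$, and suppose that $\gamma^{-1}z\in Q$. The \emph{box} of $z$ is $\gamma Q$, its \emph{rounded position} is $\hat z=\gamma o_Q$, and its \emph{digit} is the index of the piece of $Q$ that contains $\gamma^{-1}z$. For all other $y\in\omega^-$ put $\hat y=y$. The digit of a helper is read from the pieces of $B_*$, in the frame of its own nest.

The \emph{margin} of a main point $z$ is the supremum of those $s\in[0,1]$ with the following property. Whenever two injections $h,h':\omega^-\to S$ agree off $z$ and send every $y$ into $B(\hat y,s)$, we have
\[
h^{-1}D(h(\omega^-))=(h')^{-1}D(h'(\omega^-)).
\]
The margin is a function of the rounded positions. By the triangle inequality it is $1$-Lipschitz in them, and by (R1) it depends only on those within $2r+4$ of $\hat z$.

By \eqref{mecke}, an almost sure property of $X$ is almost surely shared by all configurations obtained from $X$ by deleting finitely many points. Together with (R1), this shows that $D$ satisfies (R2) at $X^-$. Let $s(z)>0$ be valid in (R2) for all points of $X^-$ within $r+2$ of $z$. This number does not depend on $\delta$, and the margin of $z$ is at least $s(z)-\delta$.

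Choose $\eta\in(\delta,2\delta)$ so that almost surely no margin equals $\eta$; this excludes only countably many values. Call a team \emph{active} if all its main points have margin greater than $\eta$. This holds if they all have $s(z)>3\delta$. So we can fix $\delta$ such that the unreserved points outside active teams have weight less than $3\cdot2^{-t}$. Note that activity depends only on $\omega^-$.

\subsection*{The new scheme}
Consider an active team whose clusters have law $\pi$. Regard its $i$th cluster as row $i$. Let $T$ be the set of $i$ such that its $i$th nest has a helper, and let $\xi$ consist of the digits of its main points and helpers. Under $\Phi_{t-1}$ the letters of these points have law $\nu_T$. In $\Phi_t$ we make these points one block, with the law $\nu_{T,\xi}$ of Proposition \ref{fix}. All other blocks are kept.

The construction is equivariant, has bounded range, and produces finitely many laws, all connected. It uses only the tests listed in Section \ref{s:nests} and the comparison of margins with $\eta$. The latter is also almost surely unaffected by small movements, because the rounded positions, and hence the margins, vary continuously. Thus $\Phi_t$ is a scheme. It never examines helpers of class greater than $t$, so (I$_t$) holds. Proposition \ref{fix}(a) gives $K_t\subset K_{t-1}$.

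Let $\F$ be the $\sigma$-field generated by the following data: for each active team, its markers, its law $\pi$ and the list of its boxes; and all the marked blocks that were kept, including the positions of their points.

\begin{lemma}\label{fresh}
Given $\F$, the main points and the contents of the helper sites of the active teams are all independent. Each main point is uniform in its box, and each helper site has the law in Lemma \ref{sites}.
\end{lemma}

\begin{proof}
It suffices to consider the active teams whose first centre lies in a given bounded set, and to show that resampling their points from the stated laws preserves both the law of $X$ and the data. For the helpers this follows from Lemma \ref{sites} and (I$_{t-1}$).

Move one main point $z$ of an active team to an unoccupied location in its box. Both the identity map and this movement keep each $y\in X^-$ within $\delta<\eta$ of $\hat y$. By the definition of the margin, $D(X^-)$ is unchanged, apart from the new position of $z$. In particular, the nests of class at least $t$ are unchanged. Their markers have not moved, and $z$ cannot enter their helper sites because $\delta<1$. So we may put the reserved helpers back, and the teams and the other blocks remain the same. The frames are unchanged, and hence so are all boxes, rounded positions and margins. Thus the data are preserved.

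Now condition on $X$ outside a sufficiently large ball and on the number of points inside it. List these points in random order, so that they are independent and uniform. Resample the first of them in its box if it is a main point of one of our teams, and otherwise leave it. Given the other points, the previous paragraph shows that the set of positions at which it is resampled is, up to a null set, a disjoint union of boxes, each of which is the box of all its elements. This operation therefore preserves the law. Apply it to each point in turn.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schemes}]
We first show that $\Phi_t$ is faithful. Given $\F$, under either $\Phi_{t-1}$ or $\Phi_t$, the labelled active teams and the kept blocks are independent. So it is enough to compare the two schemes on one active team. Give each of its helper sites an independent uniform position, to be used if the site is occupied. By Lemma \ref{fresh}, the positions $x_z$, $z\in P_{[N]}$, are independent of each other and of $T$, and $(T,\xi)$ has the law in Proposition \ref{fix}.

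For (F1), let $p(c)$ be the proportion of the interval of the letter $c$ that lies in $I$. For bounded $f$, the generating functional of the team's points with labels in $I$ is
\[
\sum_{V\subset P_{[N]}}\E\Big[\ind_{[V\subset P_T]}\prod_{z\in V}f(x_z)\int\prod_{z\in V}p(c_z)\,\nu_{T,\xi}(dc)\;\Big|\;\F\Big].
\]
In each term, condition on the positions in $V$. By Proposition \ref{fix}(c), we may replace $\nu_{T,\xi}$ by $\nu_T$.

For (F2), let $z$ be the $j$th seed of the first cluster. Its label lies in $J_j$ under both schemes, so its position is not observed. By Proposition \ref{fix}(b), integrating over this position turns $\nu_{T,\xi}$ into $\nu_T$. Hence $\Phi_t$ is faithful.

Finally, fix $l$, and let $a_t$ be the weight of the set of $x$ with $\diam K_t(x,X)>2^{-l}$. Let $b_t$ be the weight of the points that are not main points of active teams at stage $t$. Then $b_t$ is at most $3\cdot2^{-t}$ plus the weight of the points of nests of class at least $t$, so $b_t\to0$. If the word of a row is fixed at stage $t$, then each of its points has $\diam K_t\le2^{-t}$. Condition on $\F$ and on the positions in a row, and apply Proposition \ref{fix}(d). For $t>l$ this gives
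\[
a_t\le\Big(1-\frac1{10(1+w)}\Big)a_{t-1}+b_t .
\]
Therefore $a_t\to0$. Since $l$ is arbitrary and the sets $K_t$ decrease, almost surely their diameters tend to $0$ at all points in $B(o,1)$. By equivariance the same holds throughout $S$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s:main}

Take the schemes of Proposition \ref{schemes}, and for all $x\in\omega\in\M$ define
\[
u(x,\omega):=\min\bigcap_{t\ge0}K_t(x,\omega).
\]
This is an equivariant labelling. Let $u_t(x)$ be random labels of $X$ drawn from $\Phi_t$, on a common probability space. Both $u_t(x)$ and $u(x,X)$ lie in $K_t(x,X)$, so almost surely $u_t(x)\to u(x,X)$ for every $x\in X$.

Let $B\subset S$ be a bounded Borel set. For open $I$, (F1) and Fatou's lemma give
\begin{equation}\label{intensity}
\E\,\#(X_I\cap B)\le|I|\,m(B).
\end{equation}
By outer regularity this holds for every Borel $I$. In particular, the labels almost surely avoid any given null set.

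Suppose that $I$ has null boundary. Almost surely there is $t$ such that, for each $x\in X\cap B$, the set $K_t(x,X)$ is contained in $I$ or disjoint from $I$. By (R1), these sets are the same for every $\omega$ that agrees with $X$ on a sufficiently large ball, and then $\omega_I\cap B=X_I\cap B$. This proves (c).

It also shows that $\{x\in X\cap B:u_t(x)\in I\}=X_I\cap B$ for all large $t$. Hence (F1) gives (a) for finite unions of intervals. Likewise, (F2) gives the independence of $X_{I_1},\dots,X_{I_n}$ when the $I_i$ are disjoint finite unions of intervals that avoid a common $J_j$.

By \eqref{intensity}, the probability that $X_I$ and $X_{I'}$ differ on $B$ is at most $|I\triangle I'|\,m(B)$. Approximation in measure therefore extends both conclusions to Borel sets. Every subinterval of $[0,1]$ of length $\varepsilon$ contains some $J_j$, so (a) and (b) follow. \qed

\section{Open problems}

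The proof of Theorem \ref{main} gives no useful upper bound on the coding radius. We do not know whether the lower bound in Theorem \ref{limits} is attained.

\begin{question}
Can the labelling in Theorem \ref{main} be chosen so that the coding radius of $\omega\mapsto\omega_{[0,1/2]}$ satisfies $\PP(R>r)\le Ce^{-cr^d}$?
\end{question}

The proof of that lower bound uses property (a) for all sets of labels, so it does not apply to a single splitting.

\begin{question}
Can a Poisson process on $\R^d$ be split into two Poisson processes of positive intensities by a translation-equivariant map with bounded coding radius?
\end{question}

Our labelling depends on the intensity, through the parameter $w$ of the sites.

\begin{question}
Is there one labelling that satisfies Theorem \ref{main}, including {\upshape(c)}, for every $\lambda>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHS} O.~Angel, A.~E. Holroyd and T.~Soo, Deterministic thinning of finite Poisson processes, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 707--720.

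\bibitem{Ball} K.~Ball, Poisson thinning by monotone factors, \emph{Electron. Commun. Probab.} \textbf{10} (2005), 60--69.

\bibitem{Ba} A.~D. Barbour, Stein's method and Poisson process convergence, \emph{J. Appl. Probab.} \textbf{25A} (1988), 175--184.

\bibitem{Ev} S.~N. Evans, A zero--one law for linear transformations of L\'evy noise, \emph{Contemp. Math.} \textbf{516} (2010), 189--197.

\bibitem{GP} O.~Gurel-Gurevich and R.~Peled, Poisson thickening, \emph{Israel J. Math.} \textbf{196} (2013), 215--234.

\bibitem{HLS} A.~E. Holroyd, R.~Lyons and T.~Soo, Poisson splitting by factors, \emph{Ann. Probab.} \textbf{39} (2011), 1938--1982.

\bibitem{JRR} \'E.~Janvresse, E.~Roy and T.~de la Rue, Ergodic Poisson splittings, \emph{Ann. Probab.} \textbf{48} (2020), 1266--1285.

\bibitem{Lee} J.~M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, New York, 2013.

\bibitem{Me} T.~Meyerovitch, Ergodicity of Poisson products and applications, \emph{Ann. Probab.} \textbf{41} (2013), 3181--3200.

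\bibitem{MS} S.~B. Myers and N.~E. Steenrod, The group of isometries of a Riemannian manifold, \emph{Ann. of Math.} \textbf{40} (1939), 400--416.

\bibitem{SW} T.~Soo and A.~Wilkens, Finitary isomorphisms of Poisson point processes, \emph{Ann. Probab.} \textbf{47} (2019), 3055--3081.

\bibitem{St} R.~A. Struble, Metrics in locally compact groups, \emph{Compositio Math.} \textbf{28} (1974), 217--222.

\bibitem{W} A.~Wilkens, Isomorphisms of Poisson systems over locally compact groups, \emph{Ann. Probab.} \textbf{51} (2023), 2158--2191.

\end{thebibliography}
\end{document}
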